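\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\wn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\bf A short proof of global existence and decay for a diffusion approximation radiation hydrodynamics model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
We give a short proof of the theorems of Wang, Xie and Yang on the global existence and decay of small $H^4$ solutions to the diffusion approximation model of radiation hydrodynamics in $\R^3$. Adding one gradient term to their low-frequency energy produces an exact dissipation identity that holds at all frequencies. This removes the Littlewood--Paley decomposition, the eigenvalue analysis and the Routh--Hurwitz criterion from the argument. One time-weighted energy inequality then gives both global existence and the decay rates. All values of the physical coefficients are treated together, including zero heat conductivity, and several of the rates are improved.

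\bigbreak
\noindent\textbf{AMS Subject Classification:} 76N10; 76N15; 35B40

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

A hot gas exchanges momentum and energy with the radiation that it emits and absorbs. If the opacities do not depend on the frequency and the radiation is nearly isotropic, the radiative flux obeys Fick's law, and the transfer equation reduces to a diffusion equation for the mean intensity $I_0$; see \cite{MM,WXY}. Coupling it to the Navier--Stokes--Fourier equations for the density $\rho$, velocity $u$ and temperature $\theta$ gives
\begin{equation}\label{model}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho(\partial_tu+u\cdot\nabla u)+\nabla P=\dv\mathbb T-\tfrac1{3\mathcal C}\nabla I_0,\\
&\tfrac32\rho(\partial_t\theta+u\cdot\nabla\theta)+P\dv u-\kappa\Delta\theta
 +\mathcal L\sigma_a(b(\theta)-I_0)=\mathbb T:\nabla u+\tfrac1{3\mathcal C}u\cdot\nabla I_0,\\
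&\tfrac1{\mathcal C}\partial_tI_0-\tfrac1{3\mathcal L(\sigma_a+\sigma_s)}\Delta I_0
 =\mathcal L\sigma_a(b(\theta)-I_0)
\end{aligned}
\right.
\end{equation}
on $\R^3\times[0,\infty)$. Here $P=\rho\theta$ and $\mathbb T=\mu(\nabla u+\nabla^Tu)+\lambda(\dv u)\mathbb I$, with $\mu>0$ and $3\lambda+2\mu\ge0$. The constants $\mathcal C,\mathcal L,\sigma_a,\sigma_s$ are positive, $\kappa\ge0$, and $b$ is smooth with $b'(1)>0$. We study the Cauchy problem for the perturbation of the equilibrium $(1,0,1,b(1))$:
\begin{equation}\label{data}
Y:=(\rho-1,\ u,\ \theta-1,\ I_0-b(1)),\qquad Y|_{t=0}=Y_0 .
\end{equation}

We first recall what is known. Without radiation, small solutions are global by the energy method of Matsumura and Nishida \cite{MN}, which Kawashima \cite{Ka} extended to symmetric hyperbolic--parabolic systems. Jiang \cite{J} treated the diffusion model without the radiation pressure term $\nabla I_0$. The inviscid model studied by Lattanzio, Plaza and Valdovinos \cite{LPV} keeps this term, but its radiation equation contains a matching multiple of $\dv u$, and it has an entropy. In \eqref{model} there is no matching term, so the usual energy estimate leaves the integral $\int u\cdot\nabla I_0\,{\rm d}x$ uncontrolled.

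Wang, Xie and Yang \cite{WXY} established global existence in $H^4$ and decay for \eqref{model}. Following Danchin and Ducomet \cite{DD}, they separate the compressible and incompressible parts of $u$ and use a Littlewood--Paley decomposition. They construct different functionals at low and high frequencies, and apply the Routh--Hurwitz criterion to a quartic polynomial in between. Jiang, Li and Ni \cite{JLN1} obtained an $H^2$ theory, with optimal rates up to the highest derivative, for a heat-conducting variant whose coefficients are set equal to one. They too use three frequency regimes and spectral analysis. Their paper \cite{JLN2} applies such a decomposition to the $P_1$ model.

Our purpose is to show that a direct energy method suffices for \eqref{model}. The proof has three ingredients.
\begin{enumerate}
\item We estimate the sum of the thermal and radiative parts of the linearized pressure. Each indefinite term that arises contains the exchange term as a factor. Replacing that factor by the left side of the radiation equation turns these terms into a time derivative plus a positive dissipation; see \eqref{key}.
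\item We use $b(\theta)$ instead of $\theta$ as an unknown. Then every nonlinear term contains a dissipated factor, and all of them can be estimated together.
\item We give derivatives of order $k$ the weight $(1+\eta t)^{k/2}$. The product estimates are unaffected, so the higher derivatives need no separate decay argument.
\end{enumerate}

The first ingredient is the main point. The resulting energy is the low-frequency energy of \cite[Section 3.2]{WXY} plus a multiple of $\|\nabla I_0\|_{L^2}^2$, and it is this correction that we contribute. The other tools have earlier sources. The unknown $b(\theta)$ is familiar in numerical radiative transfer \cite{FC}, and the quadratic terms that it removes are handled in \cite{JLN2} by a cancellation between two equations. The cross term that dissipates the density comes from \cite{MN,Ka}. Time-weighted energies go back to Matsumura \cite{Mat}, and Fourier splitting is due to Schonbek \cite{Sch}. For energy proofs of decay without smallness of a low-frequency norm, see Guo and Wang \cite{GW} and Xin and Xu \cite{XX}.

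\subsection{Main results}

Write
\[
\Xi:=b'(1)(\theta-1)-(I_0-b(1)).
\]

\begin{theorem}[Global existence]\label{T1}
Let $\kappa\ge0$. There are $\varepsilon_0,C_0>0$, depending only on $b$ and the coefficients, with the following property. If $\|Y_0\|_{H^4}\le\varepsilon_0$, then \eqref{model}--\eqref{data} has a unique solution
\[
Y\in C([0,\infty);H^4)\cap C^1([0,\infty);H^2).
\]
The function $\rho-1$ belongs to $C^1([0,\infty);H^3)$, and so does $\theta-1$ if $\kappa=0$. For all $t\ge0$,
\begin{equation}\label{main-energy}
\|Y(t)\|_{H^4}^2+\int_0^t\Big(\|\Xi\|_{H^4}^2+\|\nabla(\rho,\theta)\|_{H^3}^2
+\|\nabla(u,\kappa\theta,I_0)\|_{H^4}^2\Big){\rm d}\tau\le C_0\|Y_0\|_{H^4}^2 .
\end{equation}
\end{theorem}

Integrable data give the following rates.

\begin{theorem}[Large time behavior]\label{T2}
The number $\varepsilon_0$ in Theorem \ref{T1} can be chosen so that, whenever in addition $Y_0\in L^1$, the solution satisfies for all $t\ge0$
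\begin{align}
\|\nabla^kY(t)\|_{H^1}&\le\tilde C_0(1+t)^{-\frac34-\frac k2},\qquad k=0,1,2,3,\label{dec1}\\
\|\nabla^k\Xi(t)\|_{L^2}&\le\tilde C_0(1+t)^{-\frac54-\frac k2},\qquad k=0,1,2,\label{dec2}\\
\|\partial_tY(t)\|_{L^2}&\le\tilde C_0(1+t)^{-\frac54}.\label{dec3}
\end{align}
The constant $\tilde C_0$ depends on $\|Y_0\|_{L^1}$, but $\varepsilon_0$ does not.
\end{theorem}

\begin{remark}
For $\kappa>0$ these statements contain Theorems 1.1 and 1.2 of \cite{WXY}, and for $\kappa=0$ they contain Theorem 1.3 there. The decay exponent of $\nabla^3Y$ and $\nabla^4Y$ is raised from $\frac74$ to $\frac94$, and that of $\partial_t(\theta,I_0)$ from $\frac34$ to $\frac54$. We do not claim that the rate for $\nabla^4Y$ is optimal, and we do not pursue the $H^2$ setting of \cite{JLN1}.
\end{remark}

\begin{remark}
No result on radiation hydrodynamics is used in the proofs. We quote only the classical calculus inequalities and the local existence theorem stated in the Appendix.
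\end{remark}

\subsection{Notations}

All function spaces are over $\R^3$. The norm and inner product of $L^2$ are $\|\cdot\|$ and $(\cdot|\cdot)$, and $\|f\|_{L^1\cap L^2}=\|f\|_{L^1}+\|f\|$. The array of all derivatives of order $k$ is $\nabla^kf$, and $\hat f$ is the Fourier transform in $x$. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. Unless stated otherwise, positive constants $c,C$ depend only on $b$ and the coefficients in \eqref{model}. In particular, they do not depend on time or on the parameter $\eta$ below.

Section 2 introduces the new unknowns and states the a priori estimate. Section 3 proves that estimate and Theorem \ref{T1}. Section 4 proves Theorem \ref{T2}.

\section{Reformulations}

Since $b$ is invertible near $\theta=1$, we may take as unknowns
\[
n=\rho-1,\qquad \vartheta=\frac{b(\theta)-b(1)}{b'(1)},\qquad z=\frac{I_0-b(1)}{b'(1)},
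\qquad U=(n,u,\vartheta,z).
\]
Put $r=\vartheta-z$, so that $b(\theta)-I_0=b'(1)r$ exactly. With the constants
\[
q=\frac{b'(1)}{3\mathcal C},\qquad \gamma=\frac{\mathcal L\sigma_ab'(1)}3,\qquad
a=\frac{\mathcal C}{3\mathcal L(\sigma_a+\sigma_s)},\qquad \kappa_1=\frac{2\kappa}3,
\]
system \eqref{model} becomes
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_tn+\dv u=S^1,\\
&\partial_tu+\nabla(n+\vartheta+qz)-\dv\mathbb T=S^2,\\
&\partial_t\vartheta+\tfrac23\dv u-\kappa_1\Delta\vartheta+2\gamma r=S^3,\\
&\partial_tz-a\Delta z-\tfrac\gamma q\,r=0 .
\end{aligned}
\right.
\end{equation}
For the third line, set $h(\theta)=b'(\theta)/b'(1)$, multiply the temperature equation by $2h/(3\rho)$, and use $\nabla\vartheta=h\nabla\theta$ and $h\Delta\theta=\Delta\vartheta-h'|\nabla\theta|^2$. The source $S=(S^1,S^2,S^3,0)$ is given by
\begin{align*}
S^1={}&-u\cdot\nabla n-n\dv u,\\
S^2={}&-u\cdot\nabla u+\Big(1-\frac\theta\rho\Big)\nabla n+\Big(1-\frac1h\Big)\nabla\vartheta
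 +\Big(\frac1\rho-1\Big)(\dv\mathbb T-q\nabla z),\\
S^3={}&-u\cdot\nabla\vartheta+\frac23(1-h\theta)\dv u+2\gamma\Big(1-\frac h\rho\Big)r
 +\frac{2h}{3\rho}(\mathbb T:\nabla u+q\,u\cdot\nabla z)\\
&+\kappa_1\Big(\frac1\rho-1\Big)\Delta\vartheta-\frac{\kappa_1h'}{\rho h^2}|\nabla\vartheta|^2 .
\end{align*}

We need only the form of these terms. The energy and the dissipation will control, respectively,
\[
Z=(U,\nabla U)\qquad\text{and}\qquad W=(r,\ \nabla U,\ \nabla^2u,\ \kappa\nabla^2\vartheta,\ \nabla^2z).
\]
Call an expression \emph{admissible} if it is a finite sum of products $F(Z)w$, where $w$ is a component of $W$, and $F$ is smooth near $0$ with $F(0)=0$.

\begin{lemma}\label{structure}
The components of $S$ and the expressions $\partial_iS^1+u\cdot\nabla\partial_in$ are admissible. If $\kappa=0$, so are $\partial_iS^3+u\cdot\nabla\partial_i\vartheta$.
\end{lemma}

\begin{proof}
The claim for $S$ is read off from the formulas, since $\rho=\theta=h=1$ at $U=0$. Next, $S^1+u\cdot\nabla n$ is a sum of products $F(U,\nabla u)w$ with $F(0)=0$ and $w$ a component of $(r,\nabla u,\nabla z)$. The same holds for $S^3+u\cdot\nabla\vartheta$ if $\kappa=0$. The derivative of such a product is
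\[
F\,\partial_iw+wF'\cdot\partial_i(U,\nabla u).
\]
It is admissible because $\partial_iw$ and $\partial_i(U,\nabla u)$ are linear in $W$, while $w$ is linear in $Z$. The remaining terms $\partial_iu\cdot\nabla n$ and $\partial_iu\cdot\nabla\vartheta$ are admissible too.
\end{proof}

To return to the original unknowns, write $\theta-1=\vartheta+\vartheta\Psi(\vartheta)$, where $\Psi$ is smooth and $\Psi(0)=0$. Then $\Xi=b'(1)(r+\vartheta\Psi(\vartheta))$. When $\|\vartheta\|_{L^\infty}$ is small, \eqref{prod} and \eqref{comp} give, for $0\le k\le5$,
\begin{equation}\label{back}
\|\nabla^k(\theta-1)\|\sim\|\nabla^k\vartheta\|,\qquad
\|\nabla^k\Xi\|\lesssim\|\nabla^kr\|+\|\vartheta\|_{L^\infty}\|\nabla^k\vartheta\| .
\end{equation}

Let $X(0,T)$ consist of those $Y$ that have the regularity of Theorem \ref{T1} on $[0,T]$ and satisfy $(u,\kappa(\theta-1),I_0-b(1))\in L^2(0,T;H^5)$.

\begin{proposition}[Local existence]\label{local}
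There are $\varepsilon_1,T_1>0$ such that \eqref{model}--\eqref{data} has a solution in $X(0,T_1)$ whenever $\|Y_0\|_{H^4}\le\varepsilon_1$. It is unique in $C([0,T_1];H^4)\cap C^1([0,T_1];H^2)$.
\end{proposition}

\begin{proof}
Use Lemma \ref{kawashima} with $v=\rho-1$ if $\kappa>0$ and $v=(\rho-1,\theta-1)$ if $\kappa=0$. The other components of $Y$ form $w$. In \eqref{model} the matrices $A_1^0,A_2^0$ are diagonal and positive, and $A^j=u_jA_1^0$. The second-order symbol is block diagonal, and its blocks are $\mu\mathbb I+(\mu+\lambda)\omega\otimes\omega$ and positive scalars. The case $s=4$ gives existence, and the case $s=3$ gives uniqueness in the stated class.
\end{proof}

For a parameter $\eta>0$ define
\[
\ell=\ell(t)=(1+\eta t)^{1/2},\qquad
\wn f^2=\sum_{|\alpha|\le3}\ell^{2|\alpha|}\|\partial^\alpha f\|^2 .
\]
Since $\ell\ge1$, we have $\|f\|_{W^{1,\infty}}\lesssim\|f\|_{H^3}\lesssim\wn f$. Both theorems rest on the next estimate.

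\begin{proposition}[A priori estimate]\label{apriori}
There are constants $\delta,\eta_0,c_0>0$ and a quadratic form $\mathcal E(U)\sim\|U\|_{H^1}^2$ with the following property. Let $0<\eta\le\eta_0$, and let $Y\in X(0,T)$ be a solution with $\wn Z\le\delta$ on $[0,T]$. Then the continuous function
\[
E(t):=\sum_{|\alpha|\le3}\ell^{2|\alpha|}\mathcal E(\partial^\alpha U)\sim\wn Z^2
\]
satisfies, in the sense of distributions on $(0,T)$,
\begin{equation}\label{lyap}
E'+c_0\wn W^2\le0 .
\end{equation}
\end{proposition}

\section{Global existence and uniqueness}

\subsection{Estimates of the linear problem}

In this subsection \eqref{sys} is regarded as a linear system with arbitrary sources $S^1,S^2,S^3$.

\begin{proposition}\label{linear}
There are $\beta>0$ and a quadratic form $\mathcal E(U)\sim\|U\|_{H^1}^2$ such that every real solution $U\in C^1([0,T];H^3)$ of \eqref{sys} satisfies
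\begin{equation}\label{lin}
\ddt\mathcal E(U)+c\|W\|^2\le C\|S\|_{L^1\cap L^2}\|W\|
+2\beta(\nabla S^1|\nabla n)+3\beta(\nabla S^3|\nabla\vartheta).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the pressure.} Let $p=\vartheta+qz=r+(1+q)z$. Adding $q$ times the fourth equation to the third gives
\[
\partial_tp+\tfrac23\dv u-\Delta\big(\kappa_1r+(\kappa_1+qa)z\big)+\gamma r=S^3 .
\]
Take the inner product with $p$. With $m=(2+q)\kappa_1+qa>0$, the result is
\begin{multline}\label{p}
\frac12\ddt\|p\|^2+\frac23(\dv u|p)+\gamma\|r\|^2+\kappa_1\|\nabla r\|^2
+(1+q)(\kappa_1+qa)\|\nabla z\|^2\\
+\big(r\,\big|\,\gamma(1+q)z-m\Delta z\big)=(S^3|p).
\end{multline}
The last term on the left has no sign. However, the fourth equation says that $r=\frac q\gamma(\partial_tz-a\Delta z)$, and hence
\begin{equation}\label{key}
\begin{split}
\big(r\,\big|\,\gamma(1+q)z-m\Delta z\big)
={}&\frac12\ddt\Big(q(1+q)\|z\|^2+\frac{qm}\gamma\|\nabla z\|^2\Big)\\
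&+a\Big(q(1+q)\|\nabla z\|^2+\frac{qm}\gamma\|\Delta z\|^2\Big).
\end{split}
\end{equation}
Now test the first two equations with $n$ and $u$, and add $\frac32$ times \eqref{p}. The term $(\nabla(n+p)|u)$ cancels $(\dv u|n+p)$. Also $-(\dv\mathbb T|u)\ge\mu\|\nabla u\|^2$, because $\mu+\lambda>0$. Therefore
\begin{align*}
Q_0&=\|(n,u)\|^2+\frac32\Big(\|p\|^2+q(1+q)\|z\|^2+\frac{qm}\gamma\|\nabla z\|^2\Big)
 \sim\|(U,\nabla z)\|^2,\\
D_0&=\|(r,\nabla u,\nabla z,\nabla^2z)\|^2
\end{align*}
satisfy
\begin{equation}\label{Q0}
Q_0'+cD_0\le2(S^1|n)+2(S^2|u)+3(S^3|p)\lesssim\|S\|_{L^{6/5}}\|U\|_{L^6}
\lesssim\|S\|_{L^1\cap L^2}\|W\| .
\end{equation}

\emph{Step 2: the other first derivatives.} Put $Q_1=\|\nabla(n,u)\|^2+\frac32\|\nabla\vartheta\|^2$. Testing the first three equations with $-\Delta n$, $-\Delta u$ and $-\frac32\Delta\vartheta$ gives
\begin{multline*}
\tfrac12Q_1'+\mu\|\Delta u\|^2+(\mu+\lambda)\|\nabla\dv u\|^2+\kappa\|\Delta\vartheta\|^2
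+3\gamma\|\nabla\vartheta\|^2\\
=(\nabla z|q\Delta u+3\gamma\nabla\vartheta)-(S^2|\Delta u)+(\nabla S^1|\nabla n)
+\tfrac32(\nabla S^3|\nabla\vartheta).
\end{multline*}
With $D_1=\|(\nabla\vartheta,\nabla^2u,\kappa\nabla^2\vartheta)\|^2$, Young's inequality yields
\begin{equation}\label{Q1}
Q_1'+cD_1\le CD_0+C\|S\|\|W\|+2(\nabla S^1|\nabla n)+3(\nabla S^3|\nabla\vartheta).
\end{equation}

\emph{Step 3: the density.} For $Q_2=(u|\nabla n)$, the first two equations give
\[
Q_2'+\|\nabla n\|^2=(\dv\mathbb T-\nabla p|\nabla n)+\|\dv u\|^2+(S^2|\nabla n)-(S^1|\dv u),
\]
so that
\begin{equation}\label{Q2}
Q_2'+\tfrac12\|\nabla n\|^2\le C(D_0+D_1)+C\|S\|\|W\| .
\end{equation}

Set $\mathcal E=Q_0+\beta Q_1+\beta^2Q_2$ with $0<\beta\le1$. Since $\beta^2|Q_2|\le\frac12(Q_0+\beta Q_1)$, this form is equivalent to $\|U\|_{H^1}^2$. The corresponding combination of \eqref{Q0}--\eqref{Q2} has the dissipation
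\[
(c-C\beta)D_0+\beta(c-C\beta)D_1+\tfrac12\beta^2\|\nabla n\|^2 .
\]
For a small fixed $\beta$ this is equivalent to $\|W\|^2$, which proves \eqref{lin}.
\end{proof}

\subsection{Estimates of the nonlinear problem}

\begin{proof}[Proof of Proposition \ref{apriori}]
Take $\delta$ small enough that \eqref{comp} applies to the finitely many functions $F(Z)$ in Lemma \ref{structure}. Let $G$ be one of the admissible expressions in that lemma, and let $0\le k\le3$. By \eqref{prod} and \eqref{comp},
\begin{equation}\label{G2}
\|\nabla^kG\|\lesssim\|Z\|_{L^\infty}\|\nabla^kW\|+\|W\|_{L^\infty}\|\nabla^kZ\| .
\end{equation}
Leibniz's rule, the Cauchy--Schwarz inequality and \eqref{comp} give
$\|\nabla^kG\|_{L^1}\lesssim\sum_{j\le k}\|\nabla^jZ\|\|\nabla^{k-j}W\|$. Multiplying both bounds by $\ell^k$, we obtain
\begin{equation}\label{G}
\ell^k\|\nabla^kG\|_{L^1\cap L^2}\lesssim\wn Z\,\wn W .
\end{equation}

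Let $J=J_\epsilon$ be a standard mollifier in $x$. For $|\alpha|=k\le3$, the function $J\partial^\alpha U$ solves \eqref{sys} with source $J\partial^\alpha S$. Apply \eqref{lin} to it and multiply by $\ell^{2k}$. We claim that the right side is at most $C\wn Z\,\wn W^2$, uniformly in $\epsilon$.

For the first term this is \eqref{G}. If $\kappa>0$, one integration by parts bounds the last term by $C\ell^{2k}\|\partial^\alpha S^3\|\|\partial^\alpha W\|$, and \eqref{G} applies again. In the remaining terms, Lemma \ref{structure} and \eqref{G} cover everything except
\[
\ell^{2k}\big(J\partial^\alpha(u\cdot\nabla g)\,\big|\,J\partial^\alpha g\big),
\qquad g=\partial_in\ \text{ or }\ g=\partial_i\vartheta .
\]
Write
\[
J\partial^\alpha(u\cdot\nabla g)=J[\partial^\alpha,u\cdot\nabla]g+[J,u\cdot\nabla]\partial^\alpha g
+u\cdot\nabla J\partial^\alpha g .
\]
Use \eqref{comm} on the first piece, \eqref{fried} on the second, and integration by parts on the third. This gives the bound
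\[
C\ell^{2k}\big(\|\nabla u\|_{L^\infty}\|\nabla^kg\|+\|\nabla g\|_{L^\infty}\|\nabla^ku\|\big)\|\nabla^kg\|
\lesssim\wn u\,\wn g^2\le\wn Z\,\wn W^2,
\]
and the claim follows.

It remains to differentiate the weights. We have $(\ell^{2k})'=\eta k\ell^{2k-2}$ and
\begin{equation}\label{shift}
\sum_{1\le|\alpha|\le3}\ell^{2|\alpha|-2}\|\partial^\alpha U\|_{H^1}^2\lesssim\wn{\nabla U}^2\le\wn W^2 .
\end{equation}
Sum over $\alpha$ and let $\epsilon\to0$. Since $U\in C([0,T];H^4)$ and $W\in L^2(0,T;H^3)$, we obtain
\[
E'+c\wn W^2\le C\big(\eta+\wn Z\big)\wn W^2
\]
in distributions. For small $\eta_0$ and $\delta$ this implies \eqref{lyap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take any $\eta\in(0,\eta_0]$. Since $\ell(0)=1$, \eqref{back} gives $\wn{Z(0)}\lesssim\|Y_0\|_{H^4}$. As long as $\wn Z\le\delta$, integration of \eqref{lyap} yields
\begin{equation}\label{global}
\wn{Z(t)}^2+\int_0^t\wn W^2\,{\rm d}\tau\le C\|Y_0\|_{H^4}^2 .
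\end{equation}
If $\varepsilon_0$ is small, the continuous function $\wn Z$ therefore never reaches $\delta$, and $\|Y\|_{H^4}$ stays below $\varepsilon_1$. Repeated use of Proposition \ref{local} gives a unique global solution with the stated regularity, and \eqref{global} holds for all $t$. By \eqref{back} and \eqref{sob},
\[
\|\Xi\|_{H^4}\lesssim\|r\|+\|\nabla U\|_{H^3}+\|\nabla\vartheta\|_{H^1}\|\vartheta\|_{H^4}\lesssim\wn W .
\]
The other norms under the integral in \eqref{main-energy} are bounded by $C\wn W$ by \eqref{back}. Thus \eqref{global} implies \eqref{main-energy}.
\end{proof}

\section{Decay rates}

\begin{proposition}[Large time behavior]\label{decay}
One can choose $\eta\in(0,\eta_0]$ and $\varepsilon_0>0$ so that, if $\|Y_0\|_{H^4}\le\varepsilon_0$ and $Y_0\in L^1$, then
\[
\wn{Z(t)}\lesssim\ell(t)^{-3/2}\big(\|Y_0\|_{H^4}+\|Y_0\|_{L^1}\big),\qquad t\ge0 .
\]
\end{proposition}

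\subsection{Proof of Proposition \ref{decay}}

Write \eqref{sys} as $\partial_t\hat U+A(\xi)\hat U=\hat S$. Let $\varphi\in C_c^\infty(\R^3;\mathbb C^6)$. Apply Proposition \ref{linear}, with $S=0$, to the real and imaginary parts of the inverse Fourier transform of ${\rm e}^{-tA}\varphi$. This gives
\[
\int(1+|\xi|^2)|{\rm e}^{-tA(\xi)}\varphi(\xi)|^2\,{\rm d}\xi\lesssim\int(1+|\xi|^2)|\varphi(\xi)|^2\,{\rm d}\xi .
\]
Concentrating $\varphi$ at a point shows that $|{\rm e}^{-tA(\xi)}|\le C$ for all $\xi$ and all $t\ge0$. Since $|U(0)|\lesssim|Y_0|$ pointwise, Duhamel's formula now gives
\[
\|\hat U(t)\|_{L^\infty}\lesssim K(t):=\|Y_0\|_{H^4}+\|Y_0\|_{L^1}+\int_0^t\|S\|_{L^1}\,{\rm d}\tau .
\]
The function $K$ is nondecreasing, and it is finite by \eqref{G} and \eqref{global}.

Splitting Plancherel's integral at $|\xi|=\ell^{-1}$ gives $\|U\|^2\lesssim\ell^{-3}K^2+\ell^2\|\nabla U\|^2$. Together with \eqref{shift}, this yields
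\[
E\le C_1\big(\ell^{-3}K^2+\ell^2\wn W^2\big),
\]
where $C_1$ does not depend on $\eta$. Fix $\eta=\min\{\eta_0,c_0/(2C_1)\}$. By \eqref{lyap},
\[
(\ell^4E)'\le2\eta\ell^2E-c_0\ell^4\wn W^2\le2C_1\eta\,\ell^{-1}K^2=4C_1K^2\ell' .
\]
Hence $\ell(t)^4E(t)\le E(0)+4C_1K(t)^2\ell(t)$. Since $E(0)\lesssim K(0)^2$, we conclude that
\begin{equation}\label{ZK}
\wn{Z(t)}\lesssim\ell(t)^{-3/2}K(t).
\end{equation}

It remains to bound $K$. By \eqref{G}, \eqref{ZK} and \eqref{global},
\[
K(t)-K(0)\lesssim\int_0^t\wn Z\,\wn W\,{\rm d}\tau
\lesssim K(t)\Big(\int_0^\infty\ell^{-3}{\rm d}\tau\Big)^{\frac12}\Big(\int_0^\infty\wn W^2{\rm d}\tau\Big)^{\frac12}
\lesssim\eta^{-\frac12}\varepsilon_0K(t).
\]
This inequality is linear in $K$. We can therefore decrease $\varepsilon_0$, independently of $\|Y_0\|_{L^1}$, so that $K(t)\le2K(0)$ for all $t$. Now \eqref{ZK} is the assertion. \hfill$\square$

\subsection{Proof of Theorem \ref{T2}}

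From now on $\eta$ is fixed, so $\ell\sim(1+t)^{1/2}$, and constants may depend on $\|Y_0\|_{L^1}$. Proposition \ref{decay} says that
\begin{equation}\label{Zk}
\|\nabla^kU\|_{H^1}\sim\|\nabla^kZ\|\lesssim\ell^{-k-\frac32},\qquad0\le k\le3 .
\end{equation}
By \eqref{back}, this proves \eqref{dec1}.

Subtracting the fourth equation of \eqref{sys} from the third gives
\begin{equation}\label{req}
\partial_tr+\gamma_1r=-\tfrac23\dv u+\kappa_1\Delta\vartheta-a\Delta z+S^3,\qquad\gamma_1=2\gamma+\gamma/q .
\end{equation}
Let $k\le2$ and apply $\nabla^k$. The linear terms on the right have $L^2$ norm at most $C\|\nabla^{k+1}Z\|\lesssim\ell^{-k-5/2}$. Since $W$ is linear in $(Z,\nabla Z)$, \eqref{G2} and \eqref{Zk} give $\|\nabla^kS^3\|\lesssim\ell^{-k-3}$. Solving \eqref{req}, we obtain
\[
\|\nabla^kr(t)\|\lesssim{\rm e}^{-\gamma_1t}+\int_0^t{\rm e}^{-\gamma_1(t-\tau)}\ell(\tau)^{-k-\frac52}\,{\rm d}\tau
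\lesssim\ell(t)^{-k-\frac52}.
\]
As $\|\vartheta\|_{L^\infty}\|\nabla^k\vartheta\|\lesssim\ell^{-k-3}$, \eqref{dec2} follows from \eqref{back}.

Finally, \eqref{sys} and Lemma \ref{structure} show that $|\partial_tY|\lesssim|\partial_tU|\lesssim|W|$ pointwise. Since $\|W\|\lesssim\|r\|+\|\nabla Z\|\lesssim\ell^{-5/2}$, this proves \eqref{dec3}. \hfill$\square$

\section{Appendix}

We state the classical results used above. The first lemma collects the Sobolev inequalities, the Moser inequalities \cite[Proposition 2.1]{Maj} and Friedrichs' commutator bound \cite{Fr}.

\begin{lemma}
For $f\in H^1$ and $f\in H^2$, respectively,
\begin{equation}\label{sob}
\|f\|_{L^6}\lesssim\|\nabla f\|,\qquad\|f\|_{L^\infty}\lesssim\|\nabla f\|_{H^1}.
\end{equation}
For an integer $k\ge0$ and $f,g\in H^k\cap L^\infty$,
\begin{equation}\label{prod}
\|\nabla^k(fg)\|\lesssim\|f\|_{L^\infty}\|\nabla^kg\|+\|g\|_{L^\infty}\|\nabla^kf\| .
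\end{equation}
Let $F$ be smooth on a closed ball centered at $0$, with $F(0)=0$. If $f\in H^k$ takes values in that ball, then
\begin{equation}\label{comp}
\|\nabla^kF(f)\|\lesssim\|\nabla^kf\| ,
\end{equation}
with a constant depending on $F$, $k$ and the ball. If $|\alpha|=k\ge1$, $f\in H^k\cap W^{1,\infty}$ and $g\in H^{k-1}\cap L^\infty$, then
\begin{equation}\label{comm}
\|\partial^\alpha(fg)-f\partial^\alpha g\|\lesssim\|\nabla f\|_{L^\infty}\|\nabla^{k-1}g\|+\|g\|_{L^\infty}\|\nabla^kf\| .
\end{equation}
For a vector field $v\in W^{1,\infty}$, $f\in L^2$ and a standard mollifier $J_\epsilon$, uniformly in $\epsilon$,
\begin{equation}\label{fried}
\|[J_\epsilon,v\cdot\nabla]f\|\lesssim\|\nabla v\|_{L^\infty}\|f\| .
\end{equation}
\end{lemma}

The second lemma is the small-data case of the local existence theorem in \cite[Chapter II]{Ka}; see also \cite{VH}. It assumes no stability of the equilibrium.

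\begin{lemma}\label{kawashima}
Consider on $\R^3$ the following system for $Y=(v,w)$:
\begin{align*}
A_1^0(Y)\partial_tv+\sum_jA^j(Y)\partial_jv&=f_1(Y,\nabla w),\\
A_2^0(Y)\partial_tw-\sum_{j,k}B^{jk}(Y)\partial_j\partial_kw&=f_2(Y,\nabla Y).
\end{align*}
Suppose that all functions are smooth for $Y$ near $0$, and that $f_1,f_2$ vanish at $(0,0)$. Suppose that all matrices are real and symmetric, with $B^{jk}=B^{kj}$. Suppose also that $A_1^0$, $A_2^0$ and $\sum B^{jk}\omega_j\omega_k$ $(|\omega|=1)$ are positive definite. For each integer $s\ge3$ there are $\varepsilon_1,T_1>0$ such that every initial value with $\|Y_0\|_{H^s}\le\varepsilon_1$ gives a unique solution with
\begin{align*}
v&\in C([0,T_1];H^s)\cap C^1([0,T_1];H^{s-1}),\\
w&\in C([0,T_1];H^s)\cap C^1([0,T_1];H^{s-2})\cap L^2(0,T_1;H^{s+1}).
\end{align*}
\end{lemma}

\end{document}
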